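\documentclass[pre,preprint]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Small nanoparticles stiffen a strongly disordered matrix by a quantized amount}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the random matrix model of the stiff shell around a nanoparticle in the limit of strong disorder and many degrees of freedom per site. Around a particle of fixed size, the relative excess modulus is $Ze^{-r/\lambda}/(4\pi Dr)$. Here $D$ is an explicit lattice constant, $\lambda=0.385\,\mu^{-1/4}$, and $Z+1$ is the smallest number of sites whose removal cuts the particle off from the matrix. The existing continuum theory misses this integer. We prove that theory for particles of size comparable to $\lambda$. We also obtain the modulus of a dilute composite in closed form: each particle shifts the Maxwell count of the whole matrix, so that an arbitrarily large relative reinforcement occurs at vanishing volume fraction.
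\end{abstract}
\maketitle

A small load of nanoparticles can stiffen a glassy polymer more than the Eshelby and Mori--Tanaka theories allow~\cite{Eshelby,MT}. The excess is commonly assigned to an interphase layer, whose thickness and modulus are fitted~\cite{Odegard}. Predicting them requires a theory of how a rigid body hinders the non-affine relaxation of the material around it.

Beltukov, Conyuh, and Solov'yov observed a stiff shell around silica in simulated polystyrene and reproduced it in a random matrix model with a disorder parameter $\mu$~\cite{source,BKP}. Their numerical data gave an exponential profile with a decay length $\lambda\sim\mu^{-1/4}$. They called for a systematic study of the particle size, and expected the strongest macroscopic effect when the shells barely overlap.

Conyuh, Semenov, and Beltukov then derived a nonlinear continuum equation for the shell from planar diagrams and a gradient expansion~\cite{CSB}. They imposed an infinite elastic contrast on the particle surface. The composite modulus was computed numerically and fitted with an effective radius $R+1.2\lambda$; see also Ref.~\cite{SB}. Most recently, Babin, Raikov, and Beltukov extended the equation to vector displacements and general correlated disorder~\cite{BRB}. In a separate line of work, the reinforcement by small inclusions was found to scale as $R^2$ and was estimated by counting bonds and degrees of freedom~\cite{CBP}, in the spirit of the cutting argument for jammed solids~\cite{WNW}.

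Here we treat the lattice problem without a gradient expansion at the particle. We find that the shell of a small particle has an integer strength, determined by a minimum cut of the lattice. We then justify the continuum equation for large particles and derive the macroscopic modulus in both cases. All proofs are given in the Supplemental Material.

Consider the scalar model of Ref.~\cite{source} on a simple cubic lattice with unit spacing. A periodic box of side $L$ contains one particle, which is a set $K$ of sites. The box may acquire a uniform strain $\varepsilon$, so that $u-\varepsilon z$ is periodic, and uniform translations are discarded. Let $E_ku$ be the vector of the six displacement differences between site $k$ and its neighbors. We call these six links the star of $k$. To control the disorder average, we give each site $n$ displacement components and $(1+\varkappa)n$ random bonds $a$:
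\begin{equation}
{\cal M}=\sum_a aa^T+\frac12\sum_k\mu_kE_k^TE_k,\qquad a=n^{-1/2}E_k^Tg. \label{model}
\end{equation}
Each bond has its own standard Gaussian vector $g$ with $6n$ entries, and $E_k$ acts on every component. We set $\mu_k=\mu>0$ in the matrix and $\mu_k=1$ in the particle; any other fixed positive value gives the same results. The parameter $\varkappa$, of either sign, is the excess of bonds over the Maxwell count. For $n=1$ and $\varkappa=0$, Eq.~(\ref{model}) is the matrix ${\cal AA}^T+\mu{\cal M}^{(c)}$ of Ref.~\cite{source}. Throughout the paper,
\begin{equation}
L\to\infty,\qquad \mu,\varkappa\to0,\qquad n\mu/L^6\to\infty. \label{limit}
\end{equation}

In this limit the compliance of a random sample under any given load equals, with relative error $o(L^{-3})$, that of a nonrandom lattice
\begin{equation}
H[c]=\sum_kc_kE_k^TE_k .
\end{equation}
A uniform lattice has the modulus $2c$, so we call $M_k=2c_k$ the local modulus. The bulk value and the decay length are
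\begin{equation}
M_0\simeq\varkappa+\sqrt{\varkappa^2+2\mu},\qquad
\lambda^2=\frac{D}{\sqrt{\varkappa^2+2\mu}},\qquad
D=\frac{I_W}{2}+\frac1{12}=0.20970, \label{const}
\end{equation}
where $I_W=0.252731$ is Watson's integral for the simple cubic lattice~\cite{Watson}. For $\varkappa=0$ this gives $\lambda=0.385\,\mu^{-1/4}$.

Our first result concerns a fixed connected particle. Let $\partial S$ denote the sites outside a set $S$ that have a neighbor in $S$, and define
\begin{equation}
Z=\min_{S\supseteq K}|\partial S|-1, \label{Z}
\end{equation}
where $S$ is finite. By Menger's theorem~\cite{Menger}, $Z+1$ is also the largest number of paths from $K$ to infinity that share no site outside $K$. A single site has $Z=5$, and a cube of $b^3$ sites has $Z=6b^2-1$.

\emph{Result I. Let $K$ be fixed and connected, $\varkappa=0$, and let $L/\lambda$ tend to a positive finite limit. There is a core $S\supseteq K$ of bounded diameter such that, for every fixed integer vector $L{\bf p}/2\pi$,}
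\begin{equation}
\sum_{k\notin S}(M_k-M_0)\,e^{i{\bf p}\cdot k}=\frac{Z}{1+\lambda^2p^2}+o(1). \label{I}
\end{equation}
Equivalently, after averaging over any fixed fraction of $\lambda$ and up to periodic images,
\begin{equation}
\frac{M(r)}{M_0}-1\simeq\frac{Z}{4\pi D}\,\frac{e^{-r/\lambda}}{r}. \label{yukawa}
\end{equation}
The total excess modulus of the shell is therefore the integer $Z$. It depends neither on the particle stiffness nor on $\mu$. The reason is that a rigid core $S$ freezes $|S|+|\partial S|-1$ degrees of freedom per component and takes only $|S|$ bonds out of play. The surplus acts as a charge, which the matrix screens over the length $\lambda$.

The gradient expansion becomes valid when the particle grows together with $\lambda$.

\emph{Result II. Let the particle occupy $L{\cal K}$, where ${\cal K}$ is a fixed region with smooth boundary, and let $\varkappa L^2$ and $\mu L^4$ have finite limits. At distances of order $L$ from the particle, the ratio of $M_k$ to the solution of}
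\begin{equation}
D\Delta\ln M=\frac M2-\varkappa-\frac\mu M,\qquad M=\infty\ \text{ on the surface}, \label{II}
\end{equation}
\emph{tends uniformly to one. The same holds for the modulus measured by density fluctuations with a fixed probe of finite extent.}

In terms of $\alpha=M/M_0-1$, Eq.~(\ref{II}) reads $\lambda^2\Delta\ln(1+\alpha)=\eta\alpha+(1-\eta)\alpha/(1+\alpha)$, with $\eta=M_0/(2\sqrt{\varkappa^2+2\mu})$. This structure was found in Ref.~\cite{BRB}, and the case $\eta=1$ in Ref.~\cite{CSB}. What is new is the proof, including the boundary condition, and the constants (\ref{const}). For $\varkappa=0$, the logarithm of $M/M_0$ obeys the Poisson--Boltzmann equation. Its Gouy--Chapman solution~\cite{GC} gives $M/M_0=\coth^2(z/2\lambda)$ at a flat wall.

These constants can be compared with published data. For $\mu=10^{-4}$, Ref.~\cite{source} fitted the decay lengths $3.1$, $3.3$, and $3.4$ for $R=10$, $20$, and $30$. Equation~(\ref{const}) gives $\lambda=3.85$. A tail $e^{-r/\lambda}/r$ has the local decay length $\lambda r/(\lambda+r)$, which equals $3.27$, $3.43$, and $3.52$ at $r=R+3\lambda$. Both the magnitude and the drift with $R$ are reproduced. This is only a consistency check, since those simulations used $n=1$ and the evaluation point is our choice.

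We finally turn to a periodic composite with the number density $\nu=L^{-3}$ and the volume fraction $\phi$.

\emph{Result III. Consider either (a) a fixed connected particle, with $Z$ given by Eq.~(\ref{Z}), or (b) spheres in the limit $R\to\infty$ followed by $\phi\to0$, with}
\begin{equation}
Z=4\pi DR\ln(1/\phi). \label{Zb}
\end{equation}
\emph{If $\varkappa/\nu Z$ and $\mu/(\nu Z)^2$ have finite limits, the macroscopic modulus is}
\begin{equation}
M_{\rm eff}=\varkappa+\nu Z+\sqrt{(\varkappa+\nu Z)^2+2\mu}+o(\nu Z). \label{III}
\end{equation}

The particles thus act as dopants that replace $\varkappa$ by $\varkappa+\nu Z$. For $\varkappa=0$, the reinforcement is $M_{\rm eff}/M_0=x+\sqrt{1+x^2}$ with $x=\nu Z\lambda^2/D$. It grows without bound in a regime where the shells overlap completely and $\phi\to0$, so there is no optimum at a spacing of order $\lambda$. The effective-radius rule fails here as well: spheres of radius $R+1.2\lambda$ would fill space many times over at any fixed $x$. A critical matrix filled with large spheres has $M_{\rm eff}\simeq6D\phi\ln(1/\phi)/R^2$. An underconstrained matrix with $\mu\ll\varkappa^2$ undergoes a rigidity transition at $\nu=|\varkappa|/Z$.

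Equation~(\ref{Zb}) is the charge implied by the continuum theory; a similar logarithm is known for small charged colloids~\cite{Ram}. At fixed $R$ it diverges on dilution, whereas the true charge tends to the integer (\ref{Z}). The continuum theory therefore overestimates the effect of a fixed particle by an unbounded factor. Equating the two charges suggests a crossover at $\ln(1/\phi)\sim R$, which we have not determined.

In conclusion, the decay length of the shell is a property of the matrix, while its strength is set by a minimum cut for small particles and by a capacity for large ones. The same charge fixes the macroscopic modulus. The proofs require scalar displacements and condition (\ref{limit}). They do not cover $n=1$, or distances so large that the shell falls below the stated errors.

\begin{thebibliography}{99}
\bibitem{Eshelby} J. D. Eshelby, Proc. R. Soc. London A \textbf{241}, 376 (1957).
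\bibitem{MT} T. Mori and K. Tanaka, Acta Metall. \textbf{21}, 571 (1973).
\bibitem{Odegard} G. Odegard, T. Clancy, and T. Gates, Polymer \textbf{46}, 553 (2005).
\bibitem{source} Y. M. Beltukov, D. A. Conyuh, and I. A. Solov'yov, Phys. Rev. E \textbf{105}, L012501 (2022); arXiv:2105.04537.
\bibitem{BKP} Y. M. Beltukov, V. I. Kozub, and D. A. Parshin, Phys. Rev. B \textbf{87}, 134203 (2013).
\bibitem{CSB} D. A. Conyuh, A. A. Semenov, and Y. M. Beltukov, Phys. Rev. E \textbf{108}, 045004 (2023); arXiv:2205.04869.
\bibitem{SB} A. A. Semenov and Y. M. Beltukov, Phys. Solid State \textbf{67}, No.~4 (2025).
\bibitem{BRB} D. V. Babin, I. O. Raikov, and Y. M. Beltukov, arXiv:2607.23768 (2026).
\bibitem{CBP} D. A. Conyuh, Y. M. Beltukov, and D. A. Parshin, Phys. Solid State \textbf{61}, 1272 (2019).
\bibitem{WNW} M. Wyart, S. R. Nagel, and T. A. Witten, Europhys. Lett. \textbf{72}, 486 (2005).
\bibitem{Watson} G. N. Watson, Q. J. Math. \textbf{10}, 266 (1939).
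\bibitem{Menger} K. Menger, Fund. Math. \textbf{10}, 96 (1927).
\bibitem{GC} G. Gouy, J. Phys. Theor. Appl. \textbf{9}, 457 (1910); D. L. Chapman, Philos. Mag. \textbf{25}, 475 (1913).
\bibitem{Ram} G. V. Ramanathan, J. Chem. Phys. \textbf{88}, 3887 (1988).
\bibitem{SilBai} J. W. Silverstein and Z. D. Bai, J. Multivariate Anal. \textbf{54}, 175 (1995).
\bibitem{BG} L. Boccardo and T. Gallou\"et, J. Funct. Anal. \textbf{87}, 149 (1989).
\bibitem{Widman} K.-O. Widman, Manuscripta Math. \textbf{5}, 299 (1971).
\bibitem{BS} G. Barles and P. E. Souganidis, Asymptotic Anal. \textbf{4}, 271 (1991).
\bibitem{KO} J. B. Keller, Commun. Pure Appl. Math. \textbf{10}, 503 (1957); R. Osserman, Pacific J. Math. \textbf{7}, 1641 (1957).
\end{thebibliography}

\newpage
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}
\section*{Supplemental Material}

Below, $C$ denotes constants independent of $L$, $n$, and $\mu$. The trace $\tr$ refers to one displacement component, and $\|\cdot\|_F$ is the Frobenius norm.

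\section{Averaging over disorder}

Let $G={\cal M}^{-1}$, and define
\begin{equation}
T_k=\frac1n\Tr E_kGE_k^T,\quad \beta_k=\frac1{1+\langle T_k\rangle},\quad \gamma_k=(1+\varkappa)\beta_k,\quad c_k=\gamma_k+\frac{\mu_k}2 .
\end{equation}
Let $\bar G=H[c]^{-1}$ act on each component. We compare $G$ with $\bar G$ by removing one bond at a time~\cite{SilBai}.

For a bond $a$ at site $k$, put $G_a=({\cal M}-aa^T)^{-1}$ and $X_a=a^TG_aa$. The ordered part of ${\cal M}$ ensures that $EGE^T$ and $EG_aE^T$ have norm at most $2/\mu$. The Sherman--Morrison formula gives $G_aa=(1+X_a)Ga$ and $G_a-G=Gaa^TG_a$. Also, $\langle G_aaa^T\rangle=n^{-1}\langle G_a\rangle E_k^TE_k$ by independence. Inserting these relations into $\bar G-G=G({\cal M}-H)\bar G$ gives, for any load $x$ and $y=\bar Gx$,
\begin{align}
x^T(\bar G-\langle G\rangle)x&=\sum_a\beta_k\langle(x^TGa)\,r_a\rangle, \label{loo}\\
r_a&=(\langle T_k\rangle-X_a)\,a^Ty+n^{-1}a^TG_aE_k^TE_ky. \nonumber
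\end{align}

Given the other bonds, $X_a$ has the mean $T_k^a=n^{-1}\Tr E_kG_aE_k^T$ and a variance of at most $4T_k^a/n\mu$. Moreover, $0\le T_k^a-T_k\le2/n\mu$. The Gaussian Poincar\'e inequality and $\sum_aaa^T\le{\cal M}$ give
\begin{equation}
\operatorname{Var}T_k\le\frac{16}{n^3\mu^2}\sum_{a'}\langle|E_kGa'|^2\rangle\le\frac{16\langle T_k\rangle}{(n\mu)^2},
\end{equation}
where $a'$ runs over all bonds. Hence $\langle(\langle T_k\rangle-X_a)^2\rangle\le C/(\beta_kn\mu)$. The fourth moment of a quadratic polynomial in $g$ is bounded by a constant times its squared second moment. The second term of $r_a$ has a mean square of at most $4|E_ky|^2/n^3\mu^2$. Therefore
\begin{equation}
\sum_a\beta_k^2\langle r_a^2\rangle\le\frac{C}{n\mu}\sum_k\gamma_k|E_ky|^2\le\frac{C}{n\mu}\,x^T\bar Gx .
\end{equation}
Since $\sum_a(x^TGa)^2\le x^TGx$, the Cauchy--Schwarz inequality applied to Eq.~(\ref{loo}) yields
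\begin{equation}
\frac{\langle x^TGx\rangle}{x^T\bar Gx}=1+O\bigl((n\mu)^{-1/2}\bigr). \label{avg}
\end{equation}
The Poincar\'e inequality also gives $\operatorname{Var}(x^TGx)\le(8/n\mu)\langle(x^TGx)^2\rangle$. Thus Eq.~(\ref{avg}) holds in probability for single samples.

Define $P_k[c]=c_k\tr E_kH[c]^{-1}E_k^T\le6$ and $J_k=P_k-1$. At a matrix site, $c_k\langle T_k\rangle=1-F(\gamma_k)$ identically, where
\begin{equation}
F(\gamma)=\gamma-\varkappa+\frac\mu2-\frac{\mu(1+\varkappa)}{2\gamma}
\end{equation}
is increasing. Equations (\ref{avg}) and (\ref{limit}) then give
\begin{equation}
|J_k+F(\gamma_k)|\le\delta=o(L^{-3})\qquad(k\notin K). \label{sc}
\end{equation}
The root $\gamma_0$ of $F$ defines $c_0=\gamma_0+\mu/2$ and $M_0=2c_0$.

\section{Local count of degrees of freedom}

The operator $Y_c=c^{1/2}EH[c]^{-1}E^Tc^{1/2}$ is an orthogonal projector of rank $L^3$, and $P_k$ is the trace of its $k$th diagonal block. Thus $\sum_kJ_k=0$, and $J_k=0$ for uniform $c$. We write $Y$ for the uniform projector. Three further properties will be used.

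(i) \emph{Comparison.} $P_k$ is unchanged by rescaling $c$, and $H^{-1}$ decreases with $c$. Hence, if $c_l/c_l'$ is maximal at $l=k$, then $P_k[c]\ge P_k[c']$.

(ii) \emph{Linear response.} Put $W_{kl}=\|(Y_c)_{kl}\|_F^2$, so that $\sum_lW_{kl}=P_k$. Differentiation gives $\partial P_k/\partial\ln c_l=P_k\delta_{kl}-W_{kl}$. A change of $\ln c$ in the direction $v$ therefore changes $\sum_kJ_k\psi_k$ at the rate
\begin{equation}
{\cal E}_c(v,\psi)=\frac12\sum_{kl}W_{kl}(v_k-v_l)(\psi_k-\psi_l).
\end{equation}
One has ${\cal E}_c(v,v)=\|(1-Y_c)vY_c\|_F^2$ and
\[
(1-Y_c)vY_c=(1-Y_c)c^{1/2}\,(1-Y)vY\,c^{-1/2}Y_c .
\]
This identity and its counterpart with the two media exchanged show that ${\cal E}_c(v,v)$ and ${\cal E}_1(v,v)$ agree within the factor $\max c/\min c$. In the uniform lattice, neighboring stars share a link of compliance at least $1/12$, so $W_{kl}\ge1/144$ for neighbors. The lattice Sobolev inequality then gives
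\begin{equation}
\|v\|_6^2\le C{\cal E}_1(v,v)\quad\text{if $v$ vanishes on at least half of the sites.} \label{sob}
\end{equation}

(iii) \emph{Cutoff.} Consider the cubic shell $r<|l-k|_\infty\le4r$ and a displacement field $u$. Subtract from $u$ its mean over the shell, and multiply by a function that falls linearly from $1$ at $2r$ to $0$ at $3r$. The resulting field $\tilde u$ has $E\tilde u=Eu$ in the interior and $E\tilde u=0$ in the exterior. On the shell, $\|E\tilde u\|\le C\|Eu\|$ by the Poincar\'e inequality.

In Fourier space, $Y({\bf q})$ projects onto the vector $E({\bf q})$ with components $e^{\pm iq_j}-1$. Its squared norm is $2\omega$, where $\omega=\sum_j(2-2\cos q_j)$. Thus $\|\nabla Y\|\le C/|{\bf q}|$, which is square integrable. On the infinite uniform lattice, $W_{0l}$ consequently has a finite second moment, and $\frac12\sum_ll_il_jW_{0l}=D\delta_{ij}$ with
\begin{equation}
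D=\frac12\int\tr(\partial_1Y)^2=\int\left(\frac1\omega-\frac{\sin^2q_1}{\omega^2}\right).
\end{equation}
The integrals are averages over the Brillouin zone. Integration by parts gives $2\int\sin^2q_1/\omega^2=\int\cos q_1/\omega=I_W-1/6$, where $I_W=\int1/\omega$. This yields $D$ in Eq.~(\ref{const}).

\section{Charge of a small nanoparticle}

Let $K$ be fixed and connected. At the site where $c$ is smallest, property (i) gives $J_k\le0$. Since $F$ increases, Eq.~(\ref{sc}) implies $F(\gamma_k)\ge-\delta$ and $J_k\le2\delta$ at every matrix site. The positive parts of $J_k$ therefore have a bounded sum, and $\sum_kJ_k=0$ gives $\sum_{k\notin K}|F(\gamma_k)|\le C$. If $c_*=\gamma_*+\mu/2$ is the median of $c$, it follows that
\begin{equation}
F(\gamma_*)\le CL^{-3},\qquad c_*\to0. \label{med}
\end{equation}

Next we estimate the level sets of $h=\ln c$, using the truncation method for elliptic equations with point sources~\cite{BG}. Let $v$ be $h$ clipped to any interval of length $t\le1$. Both $v$ and $h-v$ are nondecreasing functions of $h$, so ${\cal E}_{c'}(h-v,v)\ge0$ in every medium $c'$. Integrating property (ii) from $0$ to $v$ and then from $v$ to $h$ gives
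\begin{equation}
e^{-1}{\cal E}_1(v,v)\le\sum_kJ_kv_k\le Ct. \label{energy}
\end{equation}
Choose the interval $[h_*,h_*+t]$, where $h_*=\ln c_*$. Equation~(\ref{sob}) gives
\begin{equation}
\#\{k:\ h_k\ge h_*+t\}\le C/t^3\qquad(0<t\le1). \label{level}
\end{equation}
Now choose $[h_*-1,h_*]$ and put $w=h_*-v$. By Eqs.~(\ref{sc}) and (\ref{med}), $-J_k\le CL^{-3}$ wherever $w_k>0$. Hence $\|w\|_6^2\le CL^{-3}\|w\|_1\le CL^{-1/2}\|w\|_6$, and
\begin{equation}
\min_kc_k=c_*\bigl(1-o(1)\bigr). \label{min}
\end{equation}

Only a bounded number of the values $c_k$ lie between $ec_*$ and $1/2$, while the ratio of these limits diverges. This range therefore contains an empty interval $(c^\dagger,\Omega c^\dagger)$ with $\Omega\to\infty$ and $c^\dagger\to0$. Let $S$ consist of the sites above the interval. It contains $K$ and has a bounded number of sites. Divide it into clusters by joining sites whose stars have a site in common.

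For a cluster $S'$, let $H'=\sum_{k\in S'}c_kE_k^TE_k$. Its rank is $|S'|+|\partial S'|-1$. The fields supported on $S'\cup\partial S'$ with zero sum form a space of that dimension. On this space, $H'\ge\Omega c^\dagger/C$ and $H-H'\le Cc^\dagger$. By the min--max principle, all nonzero eigenvalues of $H^{-1}H'$ lie between $1-C/\Omega$ and $1$. Taking the trace gives
\begin{equation}
\sum_{k\in S'}J_k=|\partial S'|-1+o(1). \label{rank}
\end{equation}
Since $|\partial S'|\ge6$ and $J_k\le2\delta$ in the matrix, every cluster meets $K$. Thus $S$ is a single cluster of bounded diameter, and $\sum_{k\in S}J_k\ge Z-o(1)$.

Conversely, let $S_0$ attain the minimum in Eq.~(\ref{Z}). The rank bound alone gives $\sum_{k\in S_0}J_k\le Z$. The sites of $S\setminus S_0$ have $J_k\le2\delta$. Those of $S_0\setminus S$ have $\gamma_k\le c^\dagger$, and hence $J_k\ge-o(1)$. We conclude that
\begin{equation}
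\sum_{k\in S}J_k\to Z,\qquad \sum_{k\notin S}F(\gamma_k)\to Z,\qquad \max_{k\notin S}c_k\to0. \label{charge}
\end{equation}

\section{Profile of the shell around a small nanoparticle}

Under the assumptions of Result I, $c_0$ is of order $L^{-2}$ and
\begin{equation}
F(\gamma)=(\gamma-\gamma_0)\left(1+\frac{\mu}{2\gamma_0\gamma}\right),\qquad \frac{\mu}{2\gamma_0^2}\to1. \label{F0}
\end{equation}
We now measure $h=\ln(c/c_0)$ from the bulk value. Then $h\ge-C/L$ and $h_*\le C/L$. Fix a small $t>0$, and split $h$ into $v=\min(h,t)$ and $w=h-v$. For $\psi_k=e^{i{\bf p}\cdot k}$, property (ii) gives
\begin{equation}
\sum_kJ_k\psi_k=\int_0^1{\cal E}_{e^{\theta v}}(v,\psi)\,d\theta+\int_0^1{\cal E}_{e^{v+\theta w}}(w,\psi)\,d\theta. \label{split}
\end{equation}

We first show that the second integral vanishes. By Eq.~(\ref{level}), $w$ is supported on a set $B$ of at most $C/t^3$ sites. Outside $B$, the stiffness is uniform within a factor of two. For $k\in B$, let $\tau(r)=\sum_{|l-k|_\infty>r}W_{kl}$. This is the energy stored beyond $r$ by the responses $u$ to six dipoles at $k$.

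If the shell in (iii) avoids $B$, testing the equilibrium equation with $u-\tilde u$ gives $\tau(4r)\le C[\tau(r)-\tau(4r)]$. This is the hole-filling inequality~\cite{Widman}. Only a bounded number of the shells $r=4^j$ meet $B$, so $\tau(\sqrt L)\le C_tL^{-\alpha}$ for some $0<\alpha<1$. As $|\psi_k-\psi_l|\le C|k-l|/L$, we obtain $\sum_lW_{kl}|\psi_k-\psi_l|^2\le C_tL^{-\alpha}$.

Furthermore, $J_k[e^v]\ge0$ on $B$ by (i). Therefore
\[
\int_0^1{\cal E}_{e^{v+\theta w}}(w,w)\,d\theta\le\sum_kJ_kw_k\le C\ln L .
\]
By the Cauchy--Schwarz inequality, the square of the second integral in Eq.~(\ref{split}) is at most $C_tL^{-\alpha}\ln L\to0$.

For the first integral, introduce the norm $\|x\|_*^2=\sum_l(1+|l-k|^2)|x_l|^2$. It is equivalent to the discrete $H^1$ norm of the Fourier transform of $x$ about $k$. The difference quotients of $Y({\bf q})$ are bounded by $C/(|{\bf q}|+1/L)$. The three-dimensional discrete Hardy inequality thus shows that $Y$ is bounded in this norm, uniformly in $L$ and $k$. For $c'=e^{\theta v}=1+b$ and small $t$, the series $Y_{c'}=c'^{1/2}\sum_{j\ge0}Y(-bY)^jc'^{1/2}$ converges in the same norm. It gives
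\begin{equation}
\sum_l|k-l|^2\,\|(Y_{c'}-Y)_{kl}\|_F^2\le Ct^2. \label{weight}
\end{equation}

Slice $v$ into layers $v^j$ at the levels $t_j=2^{-j}t$, stopping at a level of order $1/L$ that exceeds $2|h_*|$. The last layer contains everything below that level. By Eqs.~(\ref{energy}) and (\ref{level}), each layer has ${\cal E}_1(v^j,v^j)\le Ct_j$ and is nonzero on at most $C/t_j^3$ sites. We also have
\[
|W_{kl}[c']-W_{kl}[1]|\le\|(Y_{c'}-Y)_{kl}\|_F\bigl(W_{kl}[c']^{1/2}+W_{kl}[1]^{1/2}\bigr).
\]
The Cauchy--Schwarz inequality and Eq.~(\ref{weight}) then give
\begin{equation}
|{\cal E}_{c'}(v^j,\psi)-{\cal E}_1(v^j,\psi)|\le\frac{Ct}{L}\,t_j^{-3/2}\,t_j^{1/2}=\frac{Ct}{Lt_j}.
\end{equation}
The sum over $j$ is $O(t)$. In the uniform lattice,
\begin{equation}
{\cal E}_1(v,\psi)=\frac1{2L^3}\sum_{\bf q}\|Y({\bf q}+{\bf p})-Y({\bf q})\|_F^2\,\sum_kv_k\psi_k
=Dp^2\bigl(1+o(1)\bigr)\sum_kv_k\psi_k ,
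\end{equation}
because the summand is bounded by $Cp^2/(q^2+L^{-2})$, so that the Riemann sum converges.

Let $m$ denote the left side of Eq.~(\ref{I}). Where $h_k\le t$, Eq.~(\ref{F0}) shows that $F(\gamma_k)$, $M_k-M_0$, and $M_0v_k$ agree within factors $1+O(t)$. Their absolute values have bounded sums over these sites. By Eq.~(\ref{charge}), the sites of $B\setminus S$ contribute $o(1)$ to each sum. The sites of $S$ contribute $o(1)$ to $M_0\sum_kv_k$. Equation~(\ref{split}) becomes
\begin{equation}
Z-m=\frac{Dp^2}{M_0}\,m+O(t)+o(1).
\end{equation}
Since $D/M_0\simeq\lambda^2$, letting $t\to0$ after $L\to\infty$ proves Eq.~(\ref{I}). The negative parts of $M_k-M_0$ sum to $o(1)$, so convergence of the Fourier coefficients implies the weak convergence stated in Eq.~(\ref{yukawa}).

\section{Continuum limit for a large nanoparticle}

We begin with a local expansion. Suppose that $c=e^\psi$ in a ball of radius $\ell<L/2$ about $k$, with $|\nabla^j\psi|\le A\ell^{-j}$ for $j=1,2,3$. Outside the ball, $c$ is positive but otherwise arbitrary. Then, uniformly at fixed $A$,
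\begin{equation}
J_k[c]=-D\Delta\psi(k)+o(\ell^{-2})\qquad(\ell\to\infty). \label{exp}
\end{equation}

To prove this, take $k=0$ and $\psi(0)=0$. First consider the infinite lattice with $c'=1+b$, where $b=e^\psi-1$ in the ball and $b=0$ outside. The strain response $\Gamma=(Yc'Y)^{-1}$, inverted on the range of $Y$, obeys
\begin{equation}
\Gamma=Y-\Gamma bY=Y-YbY+Yb\Gamma bY. \label{res}
\end{equation}
In particular, $\Gamma\to Y$ strongly. Let $y$ be the block column of $Y$ at the origin, and let $X$ be multiplication by $l\cdot\nabla\psi(0)$. The finite second moment of $W_{0l}$ gives $by=Xy+o(1/\ell)$ in the $\ell^2$ norm, and hence $\Gamma by=YXy+o(1/\ell)$.

Since $W_{0l}$ is even in $l$, Taylor's formula and dominated convergence give
\[
\tr y^Tby=D\bigl(\Delta\psi+|\nabla\psi|^2\bigr)+o(\ell^{-2}).
\]
For $Y'=\nabla\psi(0)\cdot\nabla_{\bf q}Y$, the identity $Y'=YY'+Y'Y$ gives
\[
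\|YXy\|_F^2=\int\tr Y'YY'=\frac12\int\tr Y'^2=D|\nabla\psi|^2 .
\]
The two gradient terms cancel in Eq.~(\ref{res}), which proves Eq.~(\ref{exp}) for $c'$. The column $y-YXy+o(1/\ell)$ of $\Gamma$ has an energy $\tau=o(\ell^{-2})$ outside the cube of radius $\ell/8$.

Now apply (iii) with $r=\ell/8$. Let $u'$ and $u$ be the responses of the media $c'$ and $c$ to a unit dipole at the origin, and let $\chi'$ and $\chi$ be the corresponding compliances. Using $\tilde u'$ as a trial field in the medium $c$ gives $\chi\ge\chi'-C\tau$. Testing the equation for $u'$ with $\tilde u$ gives $\chi\le\sqrt{(\chi'+C\tau)\chi}$. Thus $|\chi-\chi'|\le C\tau$, which completes the proof of Eq.~(\ref{exp}).

Together with (i) and Eq.~(\ref{sc}), the expansion gives a maximum principle. If $\ln c-\psi$ attains its maximum over the ball at a central matrix site $k$, then
\begin{equation}
F(\gamma_k)\le D\Delta\psi(k)+o(\ell^{-2}). \label{touch}
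\end{equation}
At a minimum the inequality is reversed. We use it as in the theory of monotone difference schemes~\cite{BS}.

Let $\varkappa L^2\to\tilde\varkappa$ and $\mu L^4\to\tilde\mu$. Then $L^2F(e^U/L^2)$ converges locally uniformly to
\[
f(U)=e^U-\tilde\varkappa-\tfrac12\tilde\mu e^{-U}.
\]
On the unit torus, let $U_N$ solve $D\Delta U_N=f(U_N)$ outside ${\cal K}$, with the boundary value $N$. Since $f$ is smooth and increasing, $U_N$ exists, is smooth up to the boundary, and increases with $N$. We extend it smoothly into ${\cal K}$. The solution of Eq.~(\ref{II}) is understood as $M=2e^U/L^2$, where $U=\lim_NU_N$.

Suppose that the minimum of $\ln(L^2c_k)-U_N(k/L)$ stays below $-\epsilon$. It is attained in the matrix, because $c_k\ge1/2$ in the particle. The reverse of Eq.~(\ref{touch}) then gives $f(U_N-\epsilon)\ge f(U_N)-o(1)$, which is impossible. Hence, uniformly over the matrix,
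\begin{equation}
\ln(L^2c_k)\ge U_N(k/L)-o(1). \label{lower}
\end{equation}

For the upper bound we need a lattice version of the Keller--Osserman estimate~\cite{KO}. Let the ball of radius $d\le L/4$ about $k_0$ avoid the particle. Choose $k$ in this ball to maximize $c_k(d^2-|k-k_0|^2)^2$, and put $d'=d-|k-k_0|$. If $d'$ is below a fixed constant, then $c_k\le C/d'^2$ because $c_k\le2$. Otherwise, apply Eq.~(\ref{touch}) with $\psi=-2\ln(d^2-|{\bf r}-k_0|^2)$ and $\ell=d'/2$. This gives $F(\gamma_k)\le C/d'^2$, and again $c_k\le C/d'^2$. By the choice of $k$,
\begin{equation}
c_{k_0}\le C/d^2. \label{ko}
\end{equation}

Let $s$ be the distance from ${\cal K}$. Equations (\ref{lower}) and (\ref{ko}) show that $U\le2\ln(1/s)+C$, so $U$ is a smooth solution outside ${\cal K}$. Choose $C_1\ge0$ with $U_1\ge-C_1$. For a small fixed $s_0$ and any small $\epsilon>0$, the function $2\ln[s_0/(s+\epsilon)]-C_1$ is a subsolution on $s+\epsilon<s_0$. It lies below $U_N$ for large $N$, and therefore $U\ge2\ln(1/s)-C$ near the surface.

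Now let $\Theta$ be the maximum of $\ln(L^2c_k)-U-\epsilon(U+C_1)$ over the matrix. By the last two bounds, this expression is negative for $s<s_\epsilon$, where $s_\epsilon>0$ is independent of $L$. If $\Theta>0$, Eq.~(\ref{touch}) applies at the maximum and gives
\[
f(U+\Theta)\le(1+\epsilon)f(U)+o(1).
\]
Since $f(U+\Theta)-f(U)\ge\Theta e^U$ and $f(U)\le Ce^U$, we obtain $\Theta\le C\epsilon+o(1)$. With Eq.~(\ref{lower}), this proves that $\ln(L^2c_k)\to U$ uniformly away from the surface.

Finally, the density variance used in Ref.~\cite{source} equals $k_BT\,x^TGx$, where $x$ is the gradient of the smoothing function centered at $k$. When cut off symmetrically, this load is balanced, so $x=E^T\sigma$ with $\sigma$ of finite support. The ratio $c_l/c_k$ tends to one on every fixed neighborhood of $k$. The cutoff argument above and the monotonicity of $H^{-1}$ give $c_k\,x^T\bar Gx\to\sigma^TY\sigma$. By Eq.~(\ref{avg}), the inverse variance is thus proportional to $M_k$, which completes Result II.

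\section{Macroscopic modulus of the nanocomposite}

Applying Eq.~(\ref{avg}) to the load conjugate to $\varepsilon$ shows that the modulus of the sample is
\begin{equation}
M_{\rm eff}\simeq L^{-3}\min_{\varepsilon=1}u^THu\ \ge\ 2\min_kc_k. \label{var}
\end{equation}
Let $\hat\varkappa$ and $\hat\mu$ be the limits of $\varkappa/\nu Z$ and $\mu/(\nu Z)^2$. Put
\[
\hat F(x)=x-\hat\varkappa-\frac{\hat\mu}{2x},\qquad
\bar x=\frac12\Bigl[1+\hat\varkappa+\sqrt{(1+\hat\varkappa)^2+2\hat\mu}\Bigr].
\]
Then $\hat F(x)>1$ for $x>\bar x$, and $\hat F(x)<1$ for $0<x<\bar x$. Equation~(\ref{III}) states that $M_{\rm eff}/\nu Z\to2\bar x$.

In case (a), Eq.~(\ref{med}) bounds $c_*/\nu Z$. Let $x_*$ be any of its limit points. For $x>x_*$, Eq.~(\ref{level}) shows that only a bounded number of sites have $c_k>x\nu Z$, so Eq.~(\ref{charge}) gives $\hat F(x)\ge1$. For $0<x<x_*$, Eqs.~(\ref{min}) and (\ref{charge}) give $\hat F(x)\le1$. Hence $x_*=\bar x$, and Eq.~(\ref{var}) provides the lower bound on $M_{\rm eff}$.

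For the upper bound, modify the affine field $u=z$ so that it is constant on the stars of each cluster of sites with $c_k>x\nu Z$. This changes a bounded number of strains by bounded amounts. It gives $M_{\rm eff}\le2x\nu Z\,(1+o(1))$ for every $x>\bar x$.

In case (b), Result II applies at fixed $\rho=R/L$. Put $Q=\rho\ln(1/\phi)$ and $e^V=c/\nu Z$. On the unit torus, the limiting equation is
\begin{equation}
\Delta V=4\pi Q\,\hat F(e^V).
\end{equation}
Let ${\cal G}\ge0$ be a periodic Green function, with $\Delta{\cal G}=1$ away from the origin and ${\cal G}=1/4\pi r+O(1)$. We construct barriers for $\rho\to0$.

If $\hat F(x)\ge1+2\epsilon$, then $V_+=\ln x+4\pi(1+2\epsilon)Q{\cal G}$ is a supersolution. At $r=(1+\epsilon)\rho$, Eq.~(\ref{ko}) gives $V\le\ln(1/\phi)\le V_+$ for small $\rho$. Hence $V\le\ln x+CQ/r$ beyond that radius.

If $\hat F(x)\le1-3\epsilon$, take
\begin{equation}
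V_-=\ln x+4\pi(1-\epsilon)Q{\cal G}-{\cal G}*\zeta ,
\end{equation}
where $\zeta\ge0$ is specified below. For a large fixed $A$, one has $\hat F(e^{V_-})\le1-2\epsilon$ at $r\ge AQ$. For $\rho\le r\le AQ$, one has $\hat F(e^{V_-})\le C\phi^{\epsilon-1}$. Choose $\zeta$ as a smooth bump equal to $4\pi QC\phi^{\epsilon-1}$ for $r\le AQ$ and to zero for $r\ge2AQ$. Since $Q^3\phi^{\epsilon-1}\to0$, we have $\int\zeta=o(Q)$ and ${\cal G}*\zeta=o(1)$. Thus
\[
\Delta V_-=4\pi(1-\epsilon)Q+\zeta-\int\zeta\ \ge\ 4\pi Q\,\hat F(e^{V_-}).
\]
This subsolution is finite on the surface, so it lies below the solutions with sufficiently large finite boundary values. Equation~(\ref{lower}) then gives $c_k\ge x\nu Z\,(1-o(1))$ at every site.

The lower bound on $M_{\rm eff}$ follows from Eq.~(\ref{var}). For the upper bound, use a trial field that vanishes for $r<r_1$, equals $z$ for $r>2r_1$, and has bounded strain, where $Q\ll r_1\ll1$. The two bounds give $M_{\rm eff}/\nu Z\to2\bar x$, which completes Result III.

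\end{document}
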